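\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\title{On the order and index of $g({\rm mod~}p)$ in residue classes:\\
short proofs of Moree's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnotetext{{\it Mathematics Subject Classification}. 11N37, 11N69, 11R45}}

\begin{abstract}
\noindent Let $g\notin\{-1,0,1\}$ be rational. Under the Generalized Riemann
Hypothesis (GRH) the primes $p$ for which the order, respectively the index, of
$g({\rm mod~}p)$ lies in a given residue class have a density. Moree showed that
these densities are linear combinations of Pappalardi's constants, and that for
almost all $g$ they coincide with their averages. We deduce both facts from three
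elementary symmetries of one finite sum, treating all $g$ alike. The argument
gives a finite formula for the coefficients and sharpens the results for the
order. For the index we correct an exponent in Moree's statement.
\end{abstract}

\section{Introduction}
Throughout, $g\notin\{-1,0,1\}$ is rational, $a$ and $d$ are positive integers,
and $p$ and $\ell$ are primes. If $p$ divides neither the numerator nor the
denominator of $g$, then $g({\rm mod~}p)$ has an order ${\rm ord}_g(p)$ and an
index $r_g(p)=(p-1)/{\rm ord}_g(p)$. We write $(\cdot,\cdot)$ and $[\cdot,\cdot]$
for the positive gcd and lcm, $k(n)$ for the product of the primes dividing $n$,
and $\omega(n)$ for their number. For $v|f$ put $K_{f,v}=\Q(\zeta_f,g^{1/v})$. By
$\sigma_u$ we denote the automorphism $\zeta\mapsto\zeta^u$ of a cyclotomic field.

We are concerned with the series
\begin{align}
\rho_g(a,d)&=\sum_{t\equiv a\ ({\rm mod}\ d)}\ \sum_{n}
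\frac{\mu(n)}{[K_{nt,nt}:\Q]},\label{rho}\\
\delta_g(a,d)&=\sum_{(1+ta,d)=1}\ \sum_{(n,d)|a}
\frac{\mu(n)\,c_g(1+ta,dt,nt)}{[K_{[d,n]t,nt}:\Q]},\label{delta}
\end{align}
taken over positive integers $t$ and $n$. Here $c_g(b,f,v)$ is $1$ if $\sigma_b$
is trivial on $\Q(\zeta_f)\cap K_{v,v}$, and $0$ if not. Under GRH, (\ref{rho}) is
the natural density of the primes with $r_g(p)\equiv a\pmod d$ (Pappalardi
\cite{P}, see also \cite{MI}), and (\ref{delta}) is that of the primes with
${\rm ord}_g(p)\equiv a\pmod d$ (Moree \cite[Theorem 2]{MII}). These two formulae
are the starting point of \cite{MIII}, and they are ours too. GRH has no other
role: as statements about the series, the results below are unconditional.

As in \cite{MIII}, let $\delta_g^{(0)}(a,d)$ be (\ref{delta}) with $c_g$ replaced
by $1$. If, in addition, each degree $[K_{f,v}:\Q]$ is replaced by $v\varphi(f)$,
then (\ref{rho}) and (\ref{delta}) become numbers $\rho(a,d)$ and $\delta(a,d)$
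independent of $g$. By \cite{MAv} these are the averages over $p$ of the
proportion of elements of $\mathbb F_p^*$ with index, respectively order,
congruent to $a({\rm mod~}d)$. Put $\delta^{(0)}(a,d)=\delta(a,d)$, let $*$ be any
of $\rho,\delta,\delta^{(0)}$, and set
$$d'=\frac{d}{(a,d)},\qquad
q=\begin{cases}d'&\text{if }*=\rho;\\ (d',2k(d'))&\text{otherwise.}\end{cases}$$
Write $g=sg_0^h$, with $s=\pm1$, $h\ge1$ and $g_0$ a positive rational that is not
a perfect power. Let $G$ be the set of $g$ with $h=1$, and let $D(y)$ be the
discriminant of $\Q(\sqrt y)$. We prove the three main results of \cite{MIII} in
the following form.

\begin{Thm}\label{close}
Let $g\in G$. Put $D=[2,D(g)]$ if $*=\rho$, and $D=|D(g)|/(D(g),d)$ otherwise. Then
$$\big|{*_g}(a,d)-{*}(a,d)\big|<\frac{2^{\omega(D)+2}}{D\varphi(D)}.$$
\end{Thm}

\begin{Thm}\label{equal}
If $g\in G$ and $D(g)$ has a prime factor $\ell\nmid d$ with
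$\ell\equiv1\pmod q$, then ${*_g}(a,d)={*}(a,d)$. The number of integers $g$ with
$2\le|g|\le x$ and ${*_g}(a,d)\ne{*}(a,d)$ is $O_d(x\log^{-1/\varphi(q)}x)$, and it
is $O_d(\sqrt x)$ if $q\le2$.
\end{Thm}
Since $a$ matters only modulo $d$, we obtain:
\begin{Cor}\label{all}
Put $Q=d$ if $*=\rho$, and $Q=(d,2k(d))$ otherwise. For all but
$O_d(x\log^{-1/\varphi(Q)}x)$ integers $g$ with $|g|\le x$, the equality
${*_g}(a,d)={*}(a,d)$ holds for every $a$.
\end{Cor}

Let $G_f$ be the group of Dirichlet characters mod $f$, and $o_\chi$ the order of
$\chi$. Pappalardi's constant is $A_\chi=\prod_{\chi(p)\ne0}A_\chi(p)$, where
\begin{equation}\label{local}
A_\chi(p)=1+\frac{(\chi(p)-1)p}{(p^2-\chi(p))(p-1)}
=\frac{p^3-p^2-p+\chi(p)}{(p^2-\chi(p))(p-1)}\ne0.
\end{equation}

\begin{Thm}\label{comb}
For every $g$ and every positive multiple $d_1$ of $q$ we have
$${*_g}(a,d)=\sum_{\chi\in G_{d_1}}c_\chi A_\chi,\qquad
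c_\chi\in\Q(\zeta_{o_\chi}),$$
with explicitly computable $c_\chi$. For $d_1=q$ they are given by the finite
formulae {\rm(\ref{finite})} and {\rm(\ref{coef})}.
\end{Thm}

These results correspond to Theorems 2, 3 and 4 of \cite{MIII} (numbered as in the
arXiv version of May 2004). There the bound for $\delta$ in Theorem \ref{close} is
three times as large. The moduli used there for the order are $k_2(d)=(d,4k(d))$
and $k_1(d)$, which is $k(d)$ for odd $d$ and $4k(d)$ for even $d$. For
$*=\delta,\delta^{(0)}$ we have $q\,|\,Q\,|\,k_2(d)\,|\,k_1(d)$, so our statements
contain Moree's. For $*=\rho$ they agree with his, with one exception: Theorem 3
of \cite{MIII} asserts Corollary \ref{all} with $Q=k_1(d)$, although its proof
(Proposition 5 there) gives $Q=d$. We show in Section \ref{exponent} that the
assertion with $k_1(d)$ is false for the index.

Moree's proofs rest on evaluating every term of (\ref{delta}). This takes a table
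of degrees, a description of the maximal abelian subfield of $K_{v,v}$ in seven
cases, and the intersections of these fields with cyclotomic ones. Even then
Theorem \ref{comb} for $\delta_g$ is only sketched. For the index, Theorem
\ref{comb} goes back to \cite{MI}. It was extended to number fields by Moree,
Perucca and Sgobba \cite{MPS}, who use a structure theorem for Kummer degrees and
evaluate a family of twisted Euler products. Further work on the order includes
\cite{CM,Z,PS}, but we know of no second proof of the above theorems for
$\delta_g$.

The proof given here uses neither degree tables nor intersections of fields.
Writing $p=1+vz$, we express each term of the series as a finite sum over $z$
(Lemma \ref{density}). This sum is never evaluated. Substitutions in $z$ show that
it has three symmetries (Lemma \ref{sym}), which lead directly to Theorems
\ref{equal} and \ref{comb}.

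Several ingredients are not new. Lemma \ref{density}, which we prove from scratch,
is a finite form of the description of the Galois group of $\bigcup_vK_{v,v}$ by
Lenstra, Moree and Stevenhagen \cite[Theorem 2.9]{LMS}. The irreducibility in its
proof is a case of Schinzel's theorem on abelian binomials \cite{S}, and similar
weights occur in Moree's exact heuristics \cite{MH}. The cancellation at $\ell$ in
the proof of Theorem \ref{equal} is Moree's idea \cite[Lemma 14]{MIII}, as is the
majorant used for Theorem \ref{close}. Splitting off finitely many bad primes, as
in Section \ref{combproof}, is standard in this subject.

\section{Preliminaries on Kummer fields}
We use Chebotarev's density theorem and two textbook facts. First, apart from
finitely many $p$, we have $v|r_g(p)$ iff $p$ splits completely in $K_{v,v}$.
Second, if $y\in\Q$ is not a square, then $\sqrt y\in\Q(\zeta_{|D(y)|})$ and
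$\sigma_u(\sqrt y)=\psi_y(u)\sqrt y$, where $\psi_y$ is a quadratic Dirichlet
character of conductor $|D(y)|$.

Fix a positive common multiple $M$ of $4h$, $d$ and $D(g_0)$. For integers $v\ge1$
and $z$ put $m=(v,2h)$ and
$$w_v(z)=\begin{cases}
m&\text{if }(1+vz,M)=1\text{ and }s^{vz/m}\,\psi_{g_0}(1+vz)^{2h/m}=1;\\
0&\text{otherwise.}\end{cases}$$
(By Euler's criterion, the sign occurring here is $g^{(p-1)/m}({\rm mod~}p)$ for a
large prime $p=1+vz$.) Further, put $\tilde w_v(z)=1$ if $(1+vz,M)=1$, and
$\tilde w_v(z)=0$ otherwise.

\begin{Lem}\label{density}
The primes $p\equiv1+vz\pmod{Mv}$ with $v|r_g(p)$ have density
$$\frac{w_v(z)}{v\varphi(Mv)}.$$
\end{Lem}
{\it Proof}. We may assume that $u=1+vz$ is prime to $M$, and hence to $Mv$. The
field $L=\Q(\zeta_{Mv})$ contains $\sqrt{g_0}$ and a root of unity $\xi$ with
$\xi^v=s$. Put $\alpha=g_0^{h/v}>0$ and $\beta=\xi\alpha$, so that $\beta^v=g$. Then
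$$\gamma:=\beta^{v/m}=\xi^{v/m}(\sqrt{g_0})^{2h/m}\in L,\qquad
\sigma_u(\gamma)=s^{vz/m}\,\psi_{g_0}(u)^{2h/m}\,\gamma.$$

Let $e$ be the degree of $L(\beta)=L(\alpha)$ over $L$. The norm of $\alpha$ to $L$
is $\alpha^e$ times a $v$th root of unity, so $\alpha^e\in L$. As $L$ is abelian,
all conjugates over $\Q$ of the real number $\alpha^e$ are real. They differ from
$\alpha^e$ by roots of unity, hence by signs. Thus $\alpha^{2e}=g_0^{2he/v}$ is
rational. Since $g_0$ is not a perfect power, $v$ divides $2he$, that is, $v/m$
divides $e$. So $X^{v/m}-\gamma$ is the minimal polynomial of $\beta$ over $L$.

With finitely many exceptions, the primes in question are those whose Frobenius
in $L(\beta)=K_{Mv,v}$ extends $\sigma_u$ and is trivial on
$K_{v,v}=\Q(\zeta_v,\beta)$. Now $\sigma_u$ fixes $\zeta_v$, and it has an
extension fixing $\beta$ iff it fixes the minimal polynomial of $\beta$, that is,
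iff $\sigma_u(\gamma)=\gamma$. Such an extension is unique. By Chebotarev's theorem
the density is therefore $1/[L(\beta):\Q]=m/(v\varphi(Mv))$ if
$\sigma_u(\gamma)=\gamma$, and $0$ otherwise. \qed

\begin{Lem}\label{weight}
The following hold for both $w$ and $\tilde w$.\\
{\rm1)} $w_v(z)$ depends only on $v({\rm mod~}M)$ and $z({\rm mod~}2k(M))$.\\
{\rm2)} If $(r,M)=1$, then $w_{rv}(z)=w_v(rz)$.
\end{Lem}
{\it Proof}. Adding $M$ to $v$ preserves $m$, the class of $1+vz$ mod $M$ and, since
$2m|M$, the parity of $vz/m$. Adding $2k(M)$ to $z$ preserves that parity and the
condition $(1+vz,M)=1$. Given this condition, it also preserves
$\psi_{g_0}(1+vz)^{2h/m}$: for odd $v$ the exponent is even, and for even $v$ the
argument changes by a multiple of $4k(M)$, which the fundamental discriminant
$D(g_0)$ divides. Part 2 holds because $w_v(z)$ depends only on $m$ and $vz$. \qed

\section{A common formula for the densities}
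Call a pair $(n,t)$ {\it admissible} if it occurs in the series for ${*_g}(a,d)$.
For $*=\rho$ this means $t\equiv a\pmod d$, and otherwise it means $(1+ta,d)=1$ and
$(n,d)|a$. Let $Z(n,t)$ be the set of $z\in\Z/M\Z$ such that
$$\begin{array}{ll}
(n,t)\text{ is admissible}&\text{if }*=\rho;\\
(n,t)\text{ is admissible and }nz\equiv0\pmod d\quad&\text{if }*=\delta^{(0)};\\
nz\equiv a\pmod d&\text{if }*=\delta.
\end{array}$$
As $2k(M)|M$, we can define the integers
$$H(n,t)=\sum_{z\in Z(n,t)}w_{nt}(z),\qquad
\tilde H(n,t)=\sum_{z\in Z(n,t)}\tilde w_{nt}(z).$$

Write $v=nt$. Put $f=v$ if $*=\rho$, and $f=[d,n]t$ otherwise, so that $v\,|\,f\,|\,dv$.
Let $U(n,t)$ be the set of units mod $Mv$ of the form $u=1+vz$ with $z\in Z(n,t)$.
The congruence $nz\equiv b\pmod d$ says that $u\equiv1+tb\pmod{dt}$. Together with
$u\equiv1\pmod{nt}$, this defines a reduced class mod $[d,n]t$ if $(n,d)|b$ and
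$(1+tb,d)=1$, and is satisfied by no unit otherwise. Hence:
\begin{itemize}
\item[(U)] If $(n,t)$ is not admissible, then $U(n,t)$ is empty. Otherwise it is a
coset of the kernel of $(\Z/Mv\Z)^*\to(\Z/f\Z)^*$, and for $*\ne\delta$ it is the
kernel itself.
\end{itemize}

\begin{Prop}\label{formula}
We have, with absolute convergence,
\begin{equation}\label{series}
{*_g}(a,d)=\sum_{n,t\ge1}\frac{\mu(n)H(n,t)}{nt\,\varphi(Mnt)},\qquad
{*}(a,d)=\sum_{n,t\ge1}\frac{\mu(n)\tilde H(n,t)}{nt\,\varphi(Mnt)}.
\end{equation}
\end{Prop}
{\it Proof}. Both identities hold term by term. By (U) only admissible pairs
contribute, and for these $\tilde H(n,t)=|U(n,t)|=\varphi(Mv)/\varphi(f)$. This gives
the second identity. By Lemma \ref{density}, $H(n,t)/(v\varphi(Mv))$ is the density
of the primes that lie in $U(n,t)$ and split completely in $K_{v,v}$. By
Chebotarev's theorem this density is also $c_g(1+ta,dt,nt)/[K_{f,v}:\Q]$ if
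$*=\delta$, and $1/[K_{f,v}:\Q]$ otherwise. This gives the first. Since
$0\le H\le2h\tilde H$, both series are majorized by
$2h\sum_v2^{\omega(v)}/(v\varphi(v))<\infty$. \qed

\begin{Lem}\label{sym}
The following hold for both $H$ and $\tilde H$.\\
{\rm1)} $H(n,t)$ depends only on $n$ and $t$ modulo $M$.\\
{\rm2)} If $(r,M)=1$, then $H(rn,t)=H(n,t)$.\\
{\rm3)} If $(r,d)=1$ and $r\equiv1\pmod q$, then $H(rn,t)=H(n,rt)$.
\end{Lem}
{\it Proof}. 1) This follows from part 1 of Lemma \ref{weight} and $d|M$.\\
2) We have $z\in Z(rn,t)$ iff $rz\in Z(n,t)$. Apply part 2 of Lemma \ref{weight}.\\
3) Both sides are sums of the same weight $w_{rnt}$. If $*=\rho$, then $d$ divides
$(r-1)a$. If $*=\delta^{(0)}$, then $k(d)$ does. In either case
$Z(rn,t)=Z(n,rt)$ and we are done. Let $*=\delta$. Since $(d',2k(M))=q$, there is
an integer $r'$ with
$$r'\equiv r\pmod{d'},\qquad r'\equiv1\pmod{2k(M)}.$$
By the second congruence, $z\mapsto r'z$ permutes $\Z/M\Z$ and preserves the
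weight. By the first, $r'a\equiv ra\pmod d$, and so $rnz\equiv a\pmod d$ iff
$nr'z\equiv a\pmod d$. Thus the permutation maps $Z(rn,t)$ onto $Z(n,rt)$. \qed

\section{Proof of Theorems \ref{close} and \ref{equal}}
\begin{Lem}\label{generic}
Let $g\in G$, let $D$ be as in Theorem {\rm\ref{close}}, and put $v=nt$. Then
$|H(n,t)-\tilde H(n,t)|\le\varphi(Mv)/\varphi(v)$. The difference is zero unless
$v$ is even and divisible by $D$.
\end{Lem}
{\it Proof}. Here $h=1$. Let $u=1+vz$ be prime to $M$, so that $vz$ is even. If $v$
is odd, then $m=1$ and $w_v(z)=1$, whence $H(n,t)=\tilde H(n,t)$. If $v$ is even,
then $m=2$ and $w_v(z)=1+s^{(u-1)/2}\psi_{g_0}(u)=1+\psi_g(u)$, whence
\begin{equation}\label{diff}
H(n,t)-\tilde H(n,t)=\sum_{u\in U(n,t)}\psi_g(u).
\end{equation}
By (U) this sum has at most $\varphi(Mv)/\varphi(v)$ terms, and it vanishes unless
the conductor $|D(g)|$ of $\psi_g$ divides $f$. In that case $D|v$. \qed

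\noindent{\it Proof of Theorem} \ref{close}. By (\ref{series}) and Lemma
\ref{generic},
$$\big|{*_g}(a,d)-{*}(a,d)\big|\le\sum_{[2,D]\,|\,v}\frac{2^{\omega(v)}}{v\varphi(v)}
=\frac{2^{\omega(D)}}{D\varphi(D)}\prod_pE_p.$$
Here, on summing geometric series, $E_2=4/3$, while for odd $p$ we have
$E_p=1+1/(p^2-1)$ if $p|D$, and $E_p=1+2p/((p-1)(p^2-1))$ otherwise. Thus
$E_p<1+2/(p-1)^2$ for odd $p$, and $\prod_pE_p<\frac43\exp(\pi^2/12)<4$. \qed

\noindent{\it Proof of Theorem} \ref{equal}. The pairs with $n$ squarefree and
$\ell|nt$ fall into couples $(\ell n',t')$, $(n',\ell t')$ with $\ell\nmid n'$. By
part 3 of Lemma \ref{sym}, the two terms of a couple cancel, in each of the series
(\ref{series}). The remaining terms have $\ell\nmid nt$. As $\ell|D$, they are the
same in both series by Lemma \ref{generic}. This proves the first assertion.

There are $O(\sqrt x)$ integers $|g|\le x$ outside $G$. Let $\cal P$ be the set of
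primes $\ell\nmid d$ with $\ell\equiv1\pmod q$. By the first assertion, an
exceptional integer $g\in G$ has the form $\pm b^2c$, with $c$ squarefree and
without prime factor in $\cal P$. If $q\le2$, then $c|2d$, which leaves
$O_d(\sqrt x)$ integers. In general, by the sieve bound \cite[Theorem 2.2]{HR} and
Mertens' theorem for progressions, the number of $c\le y$ without prime factor in
$\cal P$ is
$$\ll y\prod_{\ell\le y,\ \ell\in\cal P}\Big(1-\frac1\ell\Big)
\ll_d y\log^{-1/\varphi(q)}y\qquad(y\ge2).$$
Taking $y=x/b^2$ and summing over $b\le x^{1/4}$ gives
$O_d(x\log^{-1/\varphi(q)}x)$. The larger $b$ contribute $O(x^{3/4})$. \qed

\noindent{\tt Remark}. That ${*}(a,d)$ is the $g$-average of ${*_g}(a,d)$
\cite[Proposition 1]{MIII} follows as well. By the majorant in Proposition
\ref{formula} we have ${*_g}(a,d)=O(h)$, and at most $2x^{1/h}$ integers $|g|\le x$
have a given $h$. For $g=\pm b^2c\in G$ with $c$ squarefree, the bound of Theorem
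\ref{close} is $O_d(1/c)$. Hence
$$\sum_{2\le|g|\le x}\big|{*_g}(a,d)-{*}(a,d)\big|
\ll_d\sum_{2\le h\le\log_2x}hx^{1/h}+\sum_{c\ge1}\frac{\sqrt{x/c}}{c}\ll\sqrt x.$$

\section{Proof of Theorem \ref{comb}}\label{combproof}
Write $t|M^\infty$ if every prime factor of $t$ divides $M$. For $r\ge1$ prime to
$M$ put
$$R(r)=\frac1{\varphi(M)}\sum_{n|M}\ \sum_{t|M^\infty}\frac{\mu(n)H(n,rt)}{(nt)^2}.$$
By part 1 of Lemma \ref{sym} this is a function on $(\Z/M\Z)^*$. By parts 2 and 3
it is invariant under multiplication by units congruent to $1({\rm mod~}q)$. So $R$
is a function on $(\Z/q\Z)^*$.

Its values are rational. Indeed, with $\lambda=\varphi(M)$ we have
$p^{j+\lambda}\equiv p^j\pmod M$ for $j\ge\lambda$. Using part 1 of Lemma \ref{sym}
again and summing geometric series, we find
\begin{equation}\label{finite}
R(r)=\frac1{\varphi(M)}\sum_{n|M}\ \sum_{t\,|\,k(M)^{2\lambda-1}}
\frac{\mu(n)H(n,rt)}{(nt)^2}\prod_{p:\ p^\lambda|t}\frac1{1-p^{-2\lambda}}.
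\end{equation}

In (\ref{series}) write $n=n_0n_1$ and $t=t_0t_1$, where $n_0t_0|M^\infty$ and
$(n_1t_1,M)=1$. Then $nt\,\varphi(Mnt)=\varphi(M)(n_0t_0)^2\,n_1t_1\varphi(n_1t_1)$,
and $H(n,t)=H(n_0,t_1t_0)$ by part 2 of Lemma \ref{sym}. Summing over $n_0$ and
$t_0$ first gives
\begin{equation}\label{split}
{*_g}(a,d)=\sum_{(nt,M)=1}\frac{\mu(n)R(t)}{nt\,\varphi(nt)}.
\end{equation}
With a character $\chi\in G_q$ in place of $R$, this sum is the Euler product
\begin{equation}\label{euler}
\prod_{p\nmid M}\Big(1+\sum_{j\ge1}
\frac{\chi(p^j)-\chi(p^{j-1})}{p^{2j-1}(p-1)}\Big)=\prod_{p\nmid M}A_\chi(p).
\end{equation}
On expanding $R$ in characters, (\ref{split}) therefore becomes
$\sum_{\chi\in G_q}c_\chi A_\chi$, where
\begin{equation}\label{coef}
c_\chi=\frac1{\varphi(q)}\Big(\sum_{r\in(\Z/q\Z)^*}R(r)\overline{\chi(r)}\Big)
\prod_{p|M,\ p\nmid q}A_\chi(p)^{-1}.
\end{equation}
By (\ref{local}) and (\ref{finite}) this number lies in $\Q(\zeta_{o_\chi})$, which
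settles the case $d_1=q$. If $q|d_1$ and $\chi'\in G_{d_1}$ is induced by $\chi$,
then $o_{\chi'}=o_\chi$ and $A_\chi=A_{\chi'}\prod_{p|d_1,\ p\nmid q}A_\chi(p)$. The
general case follows. \qed

\noindent{\tt Example}. Take $*=\delta$, $g=2$, $a=1$, $d=q=4$ and $M=8$. Then
$H(2,t)=0$, while $H(1,t)$ is $4$ for $t\equiv0,6\pmod8$ and $0$ otherwise. So
$R(1)=\sum_{j\ge3}4^{-j}=1/48$ and $R(3)=1/4+1/48$. With $\chi$ the non-principal
character mod $4$ we get $\delta_2(1,4)=7/48-A_\chi/8$, the value found by Murata
and Chinen \cite{MC}.

\section{The exponent for the index}\label{exponent}
Since $k_1(9)=3$, Theorem 3 of \cite{MIII} as stated allows only
$O(x\log^{-1/2}x)$ exceptional $g$ when $*=\rho$ and $d=9$. In fact the bound of
Corollary \ref{all} is sharp in this case.

\begin{Prop}
There are $\gg x\log^{-1/6}x$ integers $1<g\le x$ such that
$\rho_g(a,9)\ne\rho(a,9)$ for some $a$.
\end{Prop}
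{\it Proof}. Let $\chi\in G_9$ have order $6$, and let $\cal S$ be the set of primes
with $\chi(p)\notin\{0,1\}$. It contains $2$ and has density $5/6$. Let $g>1$ be a
squarefree product of primes in $\cal S$, and put $D=[2,D(g)]$. Take $*=\rho$ and
$(n,t)$ admissible. By Lemma \ref{generic}, (\ref{diff}) and (U), the difference
$H(n,t)-\tilde H(n,t)$ is $\varphi(Mnt)/\varphi(nt)$ if $D|nt$, and $0$ otherwise.
Hence, as in (\ref{euler}),
\begin{align*}
\sum_{a=1}^9\chi(a)\big(\rho_g(a,9)-\rho(a,9)\big)
&=\sum_{D|nt}\frac{\mu(n)\chi(t)}{nt\,\varphi(nt)}\\
&=\prod_{p\nmid D}A_\chi(p)\prod_{p^e\|D}\big(A_\chi(p)-1\big)
\Big(\frac{\chi(p)}{p^2}\Big)^{e-1}.
\end{align*}
The product converges absolutely. None of its factors vanishes, by (\ref{local})
and because all primes dividing $D$ lie in $\cal S$. So every such $g$ is
exceptional. By Wirsing's theorem \cite{W}, for a set $\cal S$ of primes of
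positive density, the number of squarefree $g\le x$ composed of primes in $\cal S$
is asymptotic to a positive multiple of
$(x/\log x)\prod_{p\le x,\ p\in\cal S}(1+1/p)$. By Mertens' theorem for
progressions this is $\gg x\log^{-1/6}x$. \qed

\end{document}
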